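\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,slashed}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Cl}{{\C\ell}}
\newcommand{\KK}{\mathbf{KK}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{\mathrm{t}}
\newcommand{\ho}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
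\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainA}{Theorem \ref{thm:formula}}
\newtheorem*{mainB}{Theorem \ref{thm:nogo}}
\newtheorem*{mainC}{Theorem \ref{thm:module}}
\newtheorem*{mainD}{Theorem \ref{thm:metric}}
\newtheorem*{mainE}{Theorem \ref{thm:euclid}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{msc}{Mathematics Subject Classification (2020)}
\newtheorem*{keyws}{Keywords}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Coarse indices of twisted operators\\ without bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coarse indices of all twists of a Dirac operator are computed from one Kasparov cycle over the algebra of all bounded continuous functions. In general no such class exists in the $E$-theory of Guentner, Higson and Trout, and this theory is not half exact for non-separable algebras. The formula for twisted indices in terms of the stable Higson corona is extended to all complete manifolds by refining the index. For the ordinary coarse index, it holds for all complete metrics on $\R^n$ if and only if $n\le2$.
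\end{abstract}

\begin{msc}
58J22, 19K56, 19K35, 51F30.
\end{msc}
\begin{keyws}
Coarse index, twisted Dirac operator, non-separable $E$-theory, stable Higson corona, spectral gap.
\end{keyws}

\section*{Introduction}

The aim of this paper is to decide whether two hypotheses can be removed from Wulff's formulas \cite{W} for coarse indices of twisted operators. One is a bound on the gradient of the twisting bundle, and the other is bounded geometry of the manifold.

Let $A,B$ be graded unital $C^*$-algebras and $D$ an $A$-linear Dirac operator over a complete Riemannian manifold $M$. A $B$-bundle $E\to M$ is the image of a smooth projection $P$ in
\[\cC(M,B):=C_b(M,B\ho\widehat\K)\,,\]
and the twisted operator $D_E$ has an index in $K(C^*(M,A\ho B))$. If $P$ has bounded gradient, this index is the product of $\llbracket E\rrbracket=[P]$ with an $E$-theory class of $D$ \cite[Theorem 4.14]{W}. That class is defined only on the closure of the functions with bounded gradient. The same is true of an earlier Kasparov cycle of Seto \cite{Seto} and of the relative classes in \cite{EW}. Other bundles are handled in \cite[Theorem 6.5]{W} by an inverse limit over conformal changes of the metric, and \cite[Remark 6.6]{W} asks for a bivariant theory that avoids this limit.

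Such a theory is obtained by allowing Kasparov modules that are not countably generated. We denote it by $\KK$.

\begin{mainA}
For every complete Riemannian manifold $M$ there is a homomorphism
\[\nu\colon KK(C_0(M),A)\to\KK(\cC(M,B),C^*(M,A\ho B))\]
such that $\ind(D_E)=\nu[D]\circ\llbracket E\rrbracket$ for every $A$-linear Dirac operator $D$ and every $B$-bundle $E$.
\end{mainA}

The map $\nu$ is an analogue of the descent map of \cite[Section 5]{W}, which requires bounded geometry and Clifford coefficients. Its construction is a short elaboration of the usual construction of the assembly map \cite[Chapter 12]{HR}. The change of bivariant theory cannot be avoided. Let $E(\cdot,\cdot)$ be the theory of \cite{GHT}, in the form used in \cite{W}.

\begin{mainB}
Let $M=\R^3\setminus(\N\times\{(0,0)\})$ carry any complete metric. No element of $E(\cC(M,\C),C^*(M,\Cl_1))$, and no countably generated Kasparov module over these algebras, computes the indices of all twists of the spinor Dirac operator by line bundles.
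\end{mainB}

It follows that this $E$-theory is not half exact (Corollary \ref{cor:exact}). The possibility of such a failure was the motivation for \cite{W2}.

We then turn to the formula
\begin{equation}\label{eq:module}
\ind_{/\K}(D_E)=\ind_{/\K}(D)\cdot\llbracket E\rrbracket_\cfrak
\end{equation}
of \cite[Theorem 8.7]{W}. Here indices are taken modulo compact operators, and $E$ has vanishing variation, so that it has a class in the $K$-theory of the stable Higson corona of \cite{EM}. The formula and its later extensions \cite{EWZ,EW} assume bounded geometry. Bunke and Ludewig \cite{BL} construct a pairing for general spaces, but with the commutative Higson corona. We introduce a subalgebra $C^*_\tm(M,A)$ of \emph{tame} operators in the Roe algebra, and a lift $\ind^\tm_{/\K}(D)$ of the index to this subalgebra modulo compact operators.

\begin{mainC}
On every complete Riemannian manifold,
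\[\ind^\tm_{/\K}(D_E)=\ind^\tm_{/\K}(D)\cdot\llbracket E\rrbracket_\cfrak\,.\]
If $M$ has weak norm localization, for example if it has bounded geometry or finite asymptotic dimension, then $C^*_\tm(M,A)=C^*(M,A)$ and \eqref{eq:module} holds.
\end{mainC}

Formula \eqref{eq:module} itself is false without a hypothesis, and it fails in a strong way.

\begin{mainD}
Let $M$ be a connected manifold of dimension at least three with one end, and let $E$ be a complex vector bundle over the complement of a compact set. Then $M$ has a complete metric for which $E$ is given near infinity by a projection whose gradient tends to zero, and for which the coarse assembly map vanishes for all coefficients $A$.
\end{mainD}

\begin{mainE}
For $n\le2$, formula \eqref{eq:module} holds for every complete metric on $\R^n$. For each $n\ge3$ there are a complete metric on $\R^n$ and a $B$-bundle $E$ of vanishing variation such that
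\[\ind(\slashed D)=0\qquad\text{and}\qquad\ind_{/\K}(\slashed D_E)\neq0\,.\]
For odd $n$ one can take $B=\C$, and for $n=3$ one can take the Hopf line bundle.
\end{mainE}

Non-injective assembly maps are known \cite{Yu,DFW}, recently even for spaces of bounded geometry \cite{OAI}. Yu's union of spheres of growing dimension \cite{Yu} is the closest precursor of Theorem \ref{thm:euclid}. There the index vanishes because of positive scalar curvature. We work on one manifold of fixed dimension, and the vanishing comes from a homotopy of the identity through ``diffuse'' maps, whose values are measures with a spectral gap. This uses two known facts. A spectral gap puts the projection onto the constants into the Roe algebra, as for expanders \cite{HLS}, and large unitary groups have large spectral gaps, as in \cite{GM}. The metric is built in the spirit of Ferry and Okun \cite{FO}. The definition of tameness is modelled on the strong quasi-locality of \cite{BCZ}, which characterizes the Roe algebra under bounded geometry \cite{FLZ}.

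We do not know whether weak norm localization is necessary for the equality $C^*_\tm(M,A)=C^*(M,A)$.

\tableofcontents

\section{Cycles and Roe algebras}\label{sec:prelim}

We use the set-up of \cite[Sections 1--3]{W}. Algebras and commutators are $\Z_2$-graded, $\ho$ is the maximal tensor product, and $\widehat\K$ denotes the compact operators on the graded Hilbert space $\widehat\ell^2$. The group $K(\cB)$ consists of the homotopy classes of graded $*$-homomorphisms $\cS\to\cB\ho\widehat\K$, where $\cS=C_0(\R)$ is graded by parity. A $B$-bundle is a smooth bundle of finitely generated projective graded Hilbert $B$-modules. If $D$ acts on $S$ and $E$ is a $B$-bundle with metric connection, then $D_E$ is the Dirac operator of $S\ho E$.

\begin{defn}
A \emph{cycle} for $(\cA,\cB)$ is a Kasparov module $(\cE,\pi,F)$ in which $\cE$ need not be countably generated. The group of homotopy classes of cycles is denoted by $\KK(\cA,\cB)$.
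\end{defn}

For separable $\cA$ this is Kasparov's group, cf.\ \cite{Sk}. Indeed, there is a countably generated submodule $\cE'$ which is invariant under $F,F^*,\pi(\cA)$ and whose rank one operators suffice to approximate all compact operators occurring in the axioms. The module $\{\xi\in C([0,1],\cE)\mid\xi(0)\in\cE'\}$ is a homotopy between the two cycles, and homotopies are treated in the same way. For general $\cA$ this argument bounds the size of the modules, so the classes form a set.

Since $K(\cA)$ is the direct limit over the separable subalgebras, the Kasparov product gives a pairing $\KK(\cA,\cB)\times K(\cA)\to K(\cB)$. For an even projection $P\in\cA$ the product with $[P]$ is the class of $(\pi(P)\cE,\pi(P)F\pi(P))$.

Put $\chi(x)=x(1+x^2)^{-1/2}$ and identify $\cS$ with $C_0(-1,1)$ by means of $\chi$. Let $\cJ$ be an ideal in a $C^*$-algebra containing an even projection $p$ and an odd self-adjoint contraction $F$, with $[F,p]\in\cJ$ and $p(F^2-1)\in\cJ$. Functional calculus in the corner defined by $p$ gives a class
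\[\Ind(p,F):=[f\mapsto f(pFp)]\in K(\cJ)\,.\]
It corresponds to the cycle $(p\cJ,pFp)$ \cite{Trout}. By a linear homotopy, it does not change if $pFp$ is changed by an element of $\cJ$.

Let $X$ be a proper metric space. In Sections \ref{sec:prelim}, \ref{sec:class} and \ref{sec:module} distances may be infinite, so manifolds need not be connected. Fix a maximal $1$-separated subset $Z\subseteq X$ and continuous functions $\phi_z\ge0$, $z\in Z$, with $\supp\phi_z\subseteq B_2(z)$ and $\sum_z\phi_z^2=1$. On manifolds we take them to be smooth.

An $X$-module $\cH$ is a countably generated graded Hilbert $A$-module with a non-degenerate representation of $C_0(X)$. Let $\cB^*(X,\cH)$ be the closure of the finite propagation operators. The Roe algebra $C^*(X,\cH)$ is the closure of the locally compact finite propagation operators, and it is an ideal in $\cB^*(X,\cH)$.

The algebra $C^*(X,A)$ is formed with the standard module $\ell^2(Z)\otimes A\ho\widehat\ell^2$. On a manifold this module is isomorphic to $L^2(X)\otimes A\ho\widehat\ell^2$ by a unitary of finite propagation. Every $X$-module embeds into the standard one by an isometry of finite propagation, and the induced map $K(C^*(X,\cH))\to K(C^*(X,A))$ does not depend on the isometry \cite[Lemmas 2.5, 2.7]{W}. Hence the closure $\cE(\cH)$ of the locally compact finite propagation operators from the standard module to $\cH$ is a Hilbert $C^*(X,A)$-module whose compact operators are $C^*(X,\cH)$.

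\begin{lem}\label{lem:loccomp}
Let $T\in\cB^*(X,\cH)$. If $Tg$ is compact for all $g\in C_c(X)$, or if $gT$ is compact for all such $g$, then $T\in C^*(X,\cH)$.
\end{lem}
\begin{proof}
Passing to adjoints, it suffices to treat the first case. Choose compact positive contractions $k_z$ with $\sum_z\|T\phi_z(1-k_z)\|<\eps$. Then $e=\sum_z\phi_zk_z\phi_z$ is locally compact and has finite propagation. So $Te\in C^*(X,\cH)$, and $\|T-Te\|<\eps$.
\end{proof}

A Dirac operator $D$ over a complete manifold is regular and self-adjoint. Moreover $f(D)\in C^*(M,L^2(S))$ for $f\in\cS$, and $\chi(D)\in\cB^*(M,L^2(S))$ \cite[Sections 2, 3]{HPS}. By definition, $\ind(D)=\Ind(1,\chi(D))$. The following lemma is standard.

\begin{lem}\label{lem:intertwine}
Let $D_1,D_2$ be regular self-adjoint operators and let $T$ be an adjointable operator mapping a core of $D_2$ into the domain of $D_1$. Suppose that $D_1T-TD_2$ extends to an adjointable operator $Q$ with $Q(D_2-i)^{-1}$ compact. Then $\chi(D_1)T-T\chi(D_2)$ is compact.
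\end{lem}
\begin{proof}
For $\zeta=\pm i\sqrt{1+s^2}$ the operator
\[(D_1-\zeta)^{-1}T-T(D_2-\zeta)^{-1}=-(D_1-\zeta)^{-1}Q(D_2-\zeta)^{-1}\]
is compact, of norm at most $\|Q\|/(1+s^2)$. Now integrate, using
$\chi(x)=\frac1\pi\int_0^\infty\big((x-\zeta)^{-1}+(x-\bar\zeta)^{-1}\big)\,ds$.
\end{proof}

The lemma applies to Dirac operators whenever $T$ is an even, compactly supported smooth bundle map that intertwines the Clifford multiplications, because then $Q$ is a compactly supported bundle map. In particular $(L^2(S),\chi(D))$ is a Kasparov module. Its class is $[D]\in KK(C_0(M),A)$.

\section{The class of an operator on all bounded functions}\label{sec:class}

We carry out the construction in the generality needed in Section \ref{sec:cone}. Let $W$ be a second countable locally compact Hausdorff space.

\begin{defn}
A \emph{diffuse map} from $W$ to $X$ is a norm continuous map $\psi=(\psi_z)_{z\in Z}$ from $W$ to the unit vectors of $\ell^2(Z)$ with non-negative entries, such that:
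\begin{itemize}
\item each $\psi_z$ has compact support;
\item for each $\eps>0$ there is $R$ such that, for all $w\in W$, the projection $p_\psi(w)$ onto $\C\psi(w)$ is within $\eps$ of an operator of propagation at most $R$.
\end{itemize}
\end{defn}

Let $\cR$ be the $*$-algebra of bounded continuous functions $a\colon W\to\K(\ell^2(Z))$ whose matrix entries have compact support and whose propagation is bounded independently of $w$.

\begin{lem}\label{lem:approx}
The function $p_\psi$ is a uniform limit of elements of $\cR$.
\end{lem}
\begin{proof}
Fix $\eps$ and the corresponding $R$. For each $w$, compress the approximating operator to a large finite subset $Z_w$ of $\{z\mid\psi_z(w)>0\}$. This gives an operator $q_w$ of propagation at most $R$ within $2\eps$ of $p_\psi(w)$. On a neighbourhood of $w$ we have $\|p_\psi-q_w\|<3\eps$ and $\psi_z>0$ for all $z\in Z_w$. Glue the $q_w$ by a locally finite partition of unity subordinate to these neighbourhoods. The result is within $3\eps$ of $p_\psi$, and its $(z,z')$-entry is supported in $\supp\psi_z$.
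\end{proof}

Let $(\cH,F)$ be a Kasparov $(C_0(W),A)$-module. Put $\cH_B=\cH\ho B\ho\widehat\ell^2$, and regard $\ell^2(Z)\otimes\cH_B$ as an $X$-module through its first factor. For $a\in\cR$ and $f\in\cC(W,B)$ the functions $a_{zz'}f$ lie in $C_0(W)\otimes B\ho\widehat\K$, so they act on $\cH_B$. The matrix $(a_{zz'}f)$ has finite rows and columns, and its finite corners have norm at most $\|a\|\|f\|$. It therefore defines an adjointable operator $a\otimes f$ of finite propagation. By Lemma \ref{lem:approx} we obtain a $*$-homomorphism
\[\pi_\psi\colon\cC(W,B)\to\cB^*(X,\ell^2(Z)\otimes\cH_B)\,,\qquad f\mapsto p_\psi\otimes f\,.\]

\begin{prop}
The assignment $(\cH,F)\mapsto(\cE(\ell^2(Z)\otimes\cH_B),\pi_\psi,1\otimes F)$ defines a homomorphism
\[\nu_\psi\colon KK(C_0(W),A)\to\KK(\cC(W,B),C^*(X,A\ho B))\,.\]
\end{prop}
\begin{proof}
The operator $1\otimes F$ has propagation zero. For $a\in\cR$, the operators
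\[[1\otimes F,a\otimes f]\,,\qquad(1\otimes(F^2-1))(a\otimes f)\,,\qquad(1\otimes(F-F^*))(a\otimes f)\]
have finite propagation and compact matrix entries. Hence they belong to the Roe algebra. By continuity this remains true for $a=p_\psi$, so we have a cycle.

The construction preserves direct sums, unitary equivalences, operator homotopies and degenerate modules. Since $C_0(W)$ is separable and $A$ is unital, operator homotopy and addition of degenerate modules generate the homotopy relation \cite[Theorem 18.5.3]{Bl}.
\end{proof}

Taking $B=\C$ and multiplying with a constant even rank one projection, we obtain
\[\mu_\psi\colon KK(C_0(W),A)\to K(C^*(X,A))\,.\]
If $h\colon W'\to W$ is continuous and proper, then
\begin{equation}\label{eq:natural}
\mu_{\psi\circ h}=\mu_\psi\circ h_*\,,
\end{equation}
because both sides are given by the same operators. Homotopy invariance of $KK$ now shows that \emph{the two ends of a diffuse map on $W\times[0,1]$ have the same $\mu$}.

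Call a map $h\colon W\to X$, not necessarily continuous, \emph{admissible} if preimages of compact sets are precompact and there is $C$ such that every point has a neighbourhood whose image has diameter at most $C$. Say that $\psi$ is \emph{located at} $h$ if $d(z,h(w))$ is bounded on the set of pairs with $\psi_z(w)\ne0$.

\begin{lem}\label{lem:located}
For every admissible $h$ there is a diffuse map $\psi$ located at $h$. The maps $\nu_h:=\nu_\psi$ and $\mu_h:=\mu_\psi$ depend only on the closeness class of $h$.
\end{lem}
\begin{proof}
Take a locally finite partition of unity $(\theta_k)$ subordinate to neighbourhoods as in the definition, and points $z_k\in Z$ within distance $1$ of their images. Put $\psi_z^2=\sum_{z_k=z}\theta_k$. Then $p_\psi\in\cR$.

If $\psi,\psi'$ are located at close maps, put $\psi^s_z=((1-s)\psi_z^2+s\psi_z'^2)^{1/2}$. Since $\|\psi^s(w)-\psi^{s'}(w)\|^2\le2|s-s'|$, the projections $p_{\psi^s}$ form a norm continuous path in $\cR$. This gives a homotopy of cycles.
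\end{proof}

Write $\nu=\nu_{\id}$ and $\mu=\mu_{\id}$. They can be computed from $\phi=(\phi_z)$, and $\mu$ is the coarse assembly map.

\begin{thm}\label{thm:formula}
Let $D$ be an $A$-linear Dirac operator over a complete Riemannian manifold $M$. For every $B$-bundle $E$, with any metric connection,
\[\ind(D_E)=\nu[D]\circ\llbracket E\rrbracket\,.\]
In particular, $\ind(D)=\mu[D]$.
\end{thm}
\begin{proof}
Let $j\colon E\to M\times B\ho\widehat\ell^2$ be the inclusion and $P=jj^*$. The isometry
\[U\colon L^2(S\ho E)\to\ell^2(Z)\otimes L^2(S)_B\,,\qquad\xi\mapsto\sum_z\delta_z\otimes\phi_zj\xi\]
has finite propagation, and $UU^*=\pi_\phi(P)$. Hence $\nu[D]\circ[P]=\Ind(1,G)$, where
\[G=U^*(1\otimes\chi(D))U=\sum_z\phi_zj^*\chi(D)j\phi_z\,.\]
For $g\in C_c(M)$ the sum
\[g\,(G-\chi(D_E))=\sum_zg\phi_zj^*\big(\chi(D)j\phi_z-j\phi_z\chi(D_E)\big)\]
is finite, and its terms are compact by Lemma \ref{lem:intertwine}. By Lemma \ref{lem:loccomp}, $G-\chi(D_E)$ lies in the Roe algebra. So $\Ind(1,G)=\ind(D_E)$.
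\end{proof}

\section{Non-existence in $E$-theory}

Let $\fA(\cB)=C_b([1,\infty),\cB)/C_0([1,\infty),\cB)$. The elements of $E(\cA,\cB)$ are represented by $*$-homomorphisms $\cS\ho\cA\ho\widehat\K\to\fA^n(\cB\ho\widehat\K)$, $n\in\N$ \cite[Section 1]{W}. The obstruction we use is that such a homomorphism reaches only a $\sigma$-unital part of $\cB$.

\begin{lem}\label{lem:hereditary}
Let $\cA$ be $\sigma$-unital. Every element of $E(\cA,\cB)$, and every countably generated Kasparov $(\cA,\cB)$-module, is induced from a subalgebra $\cB_1=\overline{\cB_0\cB\cB_0}$, where $\cB_0\subseteq\cB$ is a separable graded subalgebra.
\end{lem}
\begin{proof}
A continuous function on $[1,\infty)$ has separable range, and $\fA$ preserves injections. By induction on $n$, every countable subset of $\fA^n(\cB\ho\widehat\K)$ thus lies in $\fA^n(\cB_0\ho\widehat\K)$ for some separable $\cB_0$.

Apply this to the elements $\varphi(e_k)$, where $\varphi$ represents the given class and $(e_k)$ is a countable approximate unit of its domain. Then
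\[\varphi(a)=\lim_k\varphi(e_k)\varphi(a)\varphi(e_k)\in\fA^n(\cB_1\ho\widehat\K)\]
for all $a$.

For a Kasparov module $\cE$, let $\cB_0$ be generated by the inner products of a countable homogeneous generating set. The Hilbert $\cB_1$-module $\overline{\cE\cB_1}$ contains the generators and is invariant under all adjointable operators. It has the same compact operators as $\cE$, and it induces $\cE$.
\end{proof}

Let $M$ be connected and complete, and let $C^*(M)$ be its ungraded Roe algebra on a Hilbert space of $L^2$-sections. Let $M_k$, $k\in\N$, be closed subsets with compact boundary and characteristic functions $\one_k$. These functions commute with $C^*(M)$ modulo compact operators. So there are homomorphisms
\[\partial_k\colon K_1(C^*(M))\to\Z\,,\qquad[u]\mapsto\operatorname{index}(\one_ku\one_k)\,.\]

\begin{lem}\label{lem:growth}
If $\cB_0\subseteq C^*(M)$ is separable and $\cB_1=\overline{\cB_0C^*(M)\cB_0}$, then $(\partial_k)_k\colon K_1(\cB_1)\to\prod_k\Z$ is not surjective.
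\end{lem}
\begin{proof}
Choose a countable set $\mathcal F$ of finite propagation contractions in $C^*(M)$ whose closure contains an approximate unit of $\cB_0$. For $e\in\mathcal F$ and $R,k\in\N$, let $\one_{k,R}$ be the characteristic function of the $(R+1)$-neighbourhood of $\partial M_k$. The operator $\one_{k,R}e$ is compact. Let $b_{e,R}(k)$ be the rank of a finite rank operator within $1/16$ of it.

Let $u=1+a$ be a unitary with $a\in M_m(\cB_1)$. Choose $e\in\mathcal F$ and a finite propagation operator $c$ with $\|c\|\le2$ and $\|a-ec\|<1/4$. Let $R$ bound the propagation of $ec$. Then
\[[\one_k,ec]=\one_{k,R}[\one_k,ec]=\one_k(\one_{k,R}e)c-(\one_{k,R}e)c\,\one_k\,.\]
Consequently $[\one_k,u]$ is within $1/2$ of an operator of rank at most $2m\,b_{e,R}(k)$. But $[\one_k,u]$ is isometric on the kernel of $\one_ku\one_k$ in the range of $\one_k$, and its adjoint is isometric on the cokernel. Thus
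\[|\partial_k[u]|\le2m\,b_{e,R}(k)\qquad\text{for all }k\,.\]
There are only countably many triples $(m,e,R)$. A diagonal argument gives a sequence of integers that violates each of these bounds.
\end{proof}

\begin{thm}\label{thm:nogo}
Let $M=\R^3\setminus(\N\times\{(0,0)\})$ carry any complete metric, and let $\slashed D$ be its $\Cl_1$-linear spinor Dirac operator. There is no $\xi\in E(\cC(M,\C),C^*(M,\Cl_1))$, and no countably generated Kasparov module $\xi$ over these algebras, such that $\xi\circ\llbracket L\rrbracket=\ind(\slashed D_L)$ for all line bundles $L$.
\end{thm}
\begin{proof}
We identify $C^*(M,\Cl_1)$ with $C^*(M)\otimes\Cl_1$, and its $K$-theory with $K_1(C^*(M))$. Let $M_k$ be the punctured closed Euclidean ball of radius $1/3$ about $(k,0,0)$.

The manifold $M$ is homotopy equivalent to a wedge of the spheres $\partial M_k$. So for every sequence $(d_k)$ of integers there is a smooth map $M\to\C P^1$ of degree $d_k$ on $\partial M_k$. This map is a projection in the unital subalgebra $\cA=M_2(C_b(M))$ of $\cC(M,\C)$. Let $L$ be its image. The partitioned manifold theorem \cite{Hig} identifies $\partial_k\ind(\slashed D_L)$ with the index of the twisted Dirac operator on $\partial M_k$. Up to a sign convention, this is $d_k$.

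Suppose that $\xi$ exists. Restrict it to $\cA$ and apply Lemma \ref{lem:hereditary}, enlarging the separable subalgebra to one of the form $\cB_0\otimes\Cl_1$. Then all the indices $\ind(\slashed D_L)$ come from $K_1(\cB_1)$, contrary to Lemma \ref{lem:growth}.
\end{proof}

\begin{cor}\label{cor:exact}
For this $\cA$, the functor $E(C_0(\R)\otimes\cA,\cdot)$ is not half exact.
\end{cor}
\begin{proof}
Regard $\slashed D$ as an ungraded operator on $L^2(S)\otimes\C^2$, and let $\cJ$ be the Roe algebra of this module. By Lemmas \ref{lem:loccomp} and \ref{lem:intertwine}, the map $f\mapsto\frac12(1+\chi(\slashed D))f$ is a $*$-homomorphism modulo $\cJ$. It defines an extension of $\cA$ by $\cJ$. By the proof of Theorem \ref{thm:formula}, its boundary map sends $[L]$ to $\ind(\slashed D_L)$.

The mapping cone $\mathcal D$ of the quotient map is an extension of the contractible algebra $C_0((0,1],\cA)$ by $\cJ$. If the functor were half exact, the inclusion $C_0(\R)\otimes\cA\to\mathcal D$ would lift to an element of $E(C_0(\R)\otimes\cA,\cJ)$. This element would induce the boundary map up to sign, which contradicts Lemmas \ref{lem:hereditary} and \ref{lem:growth} as before.
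\end{proof}

\section{Tame operators and bundles of vanishing variation}\label{sec:module}

Let $M$ be any complete Riemannian manifold. For $f\in\cC(M,B)$ put
\[\Var_Rf(x)=\sup_{d(x,x')\le R}\|f(x)-f(x')\|\,,\qquad v_R(f)=\sup_x\Var_Rf(x)\,.\]
The functions for which all $\Var_Rf$ vanish at infinity form the algebra $\overline\cfrak(M,B)$. Its quotient by $C_0(M,B\ho\widehat\K)$ is the stable Higson corona $\cfrak(M,B)$. A bundle $E$ has \emph{vanishing variation} if, outside a compact set, it is the image of a smooth $P\in\overline\cfrak(M,B)$ that is an even projection there. It then has a class $\llbracket E\rrbracket_\cfrak\in K(\cfrak(M,B))$. This includes the case, considered in \cite{W}, in which the gradient of $P$ tends to zero.

We use the module $L^2(M)\otimes A\ho\widehat\ell^2$ and write $\cB^*(M,A)$ for the closure of its finite propagation operators. Let $\cN$ be the ideal obtained by closing up the compactly supported finite propagation operators. Then $\cN\cap C^*(M,A)$ consists of the compact operators in $C^*(M,A)$. Hence the quotient $C^*_{/\K}(M,A)$ by these is an ideal in $\cB^*(M,A)/\cN$. Operators $T\in\cB^*(M,A)$ and functions $f\in\cC(M,B)$ both act on $L^2(M)\otimes A\ho\widehat\ell^2\ho B\ho\widehat\ell^2$.

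\begin{defn}
A homogeneous $T\in\cB^*(M,A)$ is \emph{tame} if for every $\eps>0$ there are $R,\delta>0$ such that $\|[T,f]\|\le\eps$ for all $B$ and all homogeneous contractions $f\in\cC(M,B)$ with $v_R(f)\le\delta$.

The tame operators span a $C^*$-algebra, whose elements we also call tame. Its intersection with $C^*(M,A)$ is $C^*_\tm(M,A)$. The quotient of $C^*_\tm(M,A)$ by the compact operators is $C^*_{\tm/\K}(M,A)$.
\end{defn}

\begin{lem}\label{lem:tame}
\begin{enumerate}
\item Multiplication operators, elements of $\cN$, and the operators $\sum_z\phi_zT_z\phi_z$ with $\sup_z\|T_z\|<\infty$ are tame.
\item If $T$ is tame and $f\in\overline\cfrak(M,B)$, then $[T,f]\in\cN$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that all elements are homogeneous.

(1) Multiplication operators commute with $f$. If $T$ is supported in a set of diameter $R$, then subtracting a constant from $f$ gives $\|[T,f]\|\le2\|T\|v_R(f)$. Such operators span a dense subspace of $\cN$.

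Finally, $\sum_z\phi_zT_z\phi_z=J^*\diag(T_z)J$ with $J\xi=(\phi_z\xi)_z$. The operator $\diag(f(z))$ commutes with $\diag(T_z)$, and $\|Jf-\diag(f(z))J\|\le v_2(f)$. So the commutator has norm at most $2\sup_z\|T_z\|\,v_2(f)$.

(2) Let $\|f\|\le1$, and choose $R,\delta$ for a given $\eps$. Take a compact set outside which $\Var_Rf\le\delta/2$. Choose $g\in C_c(M,[0,1])$ equal to $1$ on its $R$-neighbourhood, with $v_R(g)\le\delta/2$. Then $v_R((1-g)f)\le\delta$. Hence $[T,f]$ is within $\eps$ of $[T,gf]\in\cN$.
\end{proof}

If $T$ is tame, then so is $T\ho1$ over $A\ho B$, because its commutators are homomorphic images of those of $T$. For $T\in C^*_\tm(M,A)$ and $f\in\overline\cfrak(M,B)$, the operators $Tf$ and $fT$ are thus tame and locally compact, and $[T,f]$ is compact. We obtain a $*$-homomorphism
\[C^*_{\tm/\K}(M,A)\ho\cfrak(M,B)\to C^*_{\tm/\K}(M,A\ho B)\,,\qquad T\ho f\mapsto Tf\,.\]
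The induced product on $K$-theory is written $x\cdot y$. It is given by the same formula as the product in \cite[Lemma 8.5]{W}.

\begin{defn}
We say that $M$ has \emph{weak norm localization} if for every $R$ there are $N,R'$ such that
\[\|T\|\le N\sup\{\|T\one_L\|\mid L\subseteq M\text{ Borel},\ \operatorname{diam}L\le R'\}\]
for all Hilbert spaces $H$ and all operators $T$ on $L^2(M)\otimes H$ of propagation at most $R$.
\end{defn}

This is the operator norm localization property of \cite{CTWY}, except that $N$ may depend on $R$.

It holds if for every $R$ there are a number $N$ and a uniformly bounded Borel partition $(L_k)$ of $M$ such that each $(R+1)$-ball meets at most $N$ of the $L_k$. Indeed, the supports of the vectors $T\one_{L_k}\xi$ then overlap at most $N$ times, so $\|T\|\le\sqrt N\sup_k\|T\one_{L_k}\|$. Such partitions exist if $M$ has bounded geometry as a metric space, and also if $M$ has finite asymptotic dimension.

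\begin{lem}\label{lem:wnl}
If $M$ has weak norm localization, then every $T\in\cB^*(M,A)$ is tame.
\end{lem}
\begin{proof}
Let $T$ be homogeneous of propagation at most $R$. Then $[T,f]$ has propagation at most $R$ as well. For $\operatorname{diam}L\le R'$, subtracting a constant from $f$ gives $\|[T,f]\one_L\|\le2\|T\|v_{R+R'+1}(f)$. Represent $A\ho B$ faithfully on a Hilbert space and apply the localization inequality. We get $\|[T,f]\|\le2N\|T\|v_{R+R'+1}(f)$.
\end{proof}

Now let $D$ be defined outside a compact set. We recall its index from \cite[Lemma 7.3, Corollary 7.8]{W}. Choose a closed codimension zero submanifold $M'\subseteq M$ with precompact complement on which $D$ is defined. Extend $D|_{M'}$ to a Dirac operator $\tilde D$ over a complete manifold $\tilde M\supseteq M'$, such that the inclusion $M'\to M$ is coarse for the metric of $\tilde M$. Compression to $M'$ is multiplicative modulo $\cN$, and it sends $\ind(\tilde D)$ to $\ind_{/\K}(D)$. Embed $S|_{M'}$ into the trivial bundle with fibre $A\ho\widehat\ell^2$, and let $e$ be the projection onto $L^2(M',S)$. Computing in $\cB^*(M,A)/\cN$, we have
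\[\ind_{/\K}(D)=\Ind(e,G)\,,\qquad G=\one_{M'}\chi(\tilde D)\one_{M'}\,.\]

Let $Z'\subseteq Z$ be the cofinite set of those $z$ for which $\phi_z$ is supported in the interior of $M'$, and put
\[F_D=\sum_{z\in Z'}\phi_z\chi(\tilde D)\phi_z\,.\]
This operator is tame. By Lemmas \ref{lem:loccomp} and \ref{lem:intertwine}, $F_D-\sum_{z\in Z'}\phi_z^2G$ lies in $C^*(M,A)$. So $F_D-G\in C^*(M,A)+\cN$. Since $\cN$ consists of tame operators, every tame element of $C^*(M,A)+\cN$ lies in $C^*_\tm(M,A)+\cN$. This applies to $e-F_D^2$, and we may define
\[\ind^\tm_{/\K}(D):=\Ind(e,F_D)\in K(C^*_{\tm/\K}(M,A))\,.\]
Its image in $K(C^*_{/\K}(M,A))$ is $\ind_{/\K}(D)$.

The class does not depend on the choices. A change of $M'$ or of the $\phi_z$ changes $F_D$ by a tame element of $C^*(M,A)+\cN$. So does a change of the extension $\tilde D$, by Lemma \ref{lem:intertwine} applied to cut-off functions in the interior of $M'$. Two embeddings of $S$ differ by a multiplication operator which is a partial isometry.

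\begin{thm}\label{thm:module}
Let $M$ be a complete Riemannian manifold. Let $D$ be an $A$-linear Dirac operator and $E$ a $B$-bundle of vanishing variation, both defined outside a compact set. Then
\[\ind^\tm_{/\K}(D_E)=\ind^\tm_{/\K}(D)\cdot\llbracket E\rrbracket_\cfrak\,.\]
If $M$ has weak norm localization, then $C^*_\tm(M,A)=C^*(M,A)$ for all $A$, and \eqref{eq:module} holds.
\end{thm}
\begin{proof}
Choose $M'$ such that $P$ is a projection on it, and let $j$ be the inclusion of $E$. The projection onto $L^2(M',S\ho E)$ is $eP$.

For $z\in Z'$ apply Lemma \ref{lem:intertwine} to $gj$, where $g$ is a smooth function with compact support in the interior of $M'$ and equal to $1$ on $\supp\phi_z$. It shows that
\[\phi_zj\chi(\widetilde{D_E})j^*\phi_z-\phi_zP\chi(\tilde D)P\phi_z\]
is compact. Hence $F_{D_E}-PF_DP$ is locally compact. It is also tame, so it lies in $C^*_\tm(M,A\ho B)$.

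By Lemma \ref{lem:tame}, $P$ commutes with $F_D$ modulo $\cN$. Therefore $\ind^\tm_{/\K}(D_E)$ is represented by $f\mapsto f(F_D)P$. This homomorphism represents the product on the right hand side. The last assertion follows from Lemma \ref{lem:wnl}.
\end{proof}

\section{A cone with vanishing assembly map}\label{sec:cone}

Fix integers $n_0\ge r\ge1$. Put $V_k=\C^{k^3+r}$ and $H_m=\C^{n_0}\oplus V_1\oplus\dots\oplus V_m$. Let $G_m$ be the Grassmannian of rank $r$ projections on $H_m$. We regard all $G_m$ as subsets of the Hilbert--Schmidt operators on the completion of $\bigcup_mH_m$. We use the norm $|a|=(\operatorname{tr}(a^*a)/r)^{1/2}$, so that $|P|=1$ on $G_m$. The cone
\[Y=\bigcup_{m\ge0}\{tP\mid t\ge m,\ P\in G_m\}\]
is a proper metric space.

\begin{prop}\label{prop:cone}
Let $X$ be a proper metric space with finite distances. Let $\kappa\colon Y\to X$ be a map under which preimages of bounded sets are bounded, and suppose that $d(\kappa(y),\kappa(y'))$ is bounded for $|y-y'|\le2$. Then $\mu_\kappa=0$ for every $A$.
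\end{prop}
\begin{proof}
The map $\kappa$ is admissible. We deform it, through diffuse maps, to one that depends only on $|y|$.

\emph{Step 1: a family of measures.} Fix isometries $\iota_k\colon\C^r\to V_k$. Let $y=tP\in Y$ with $t>0$, and put $m=\lfloor t\rfloor$ and $\theta=\frac\pi2(t-m)$. Choose an isometry $a\colon\C^r\to H_m$ with $aa^*=P$. For $u\in[0,\pi/2]$ and
\[\omega=(\omega_{m+1},\omega_{m+2})\in\Omega_m:=SU(V_{m+1})\times SU(V_{m+2})\]
define
\[b=\cos\theta\;\omega_{m+1}\iota_{m+1}+\sin\theta\;\omega_{m+2}\iota_{m+2}\,,\qquad c=\cos u\;a+\sin u\;b\,.\]
The three summands of $c$ have orthogonal ranges, so $c$ is an isometry into $H_{m+2}$. Thus $\gamma(\omega):=(t+2)cc^*$ lies in $Y$. Let $\lambda_{y,u}$ be the image of the Haar probability measure under $\gamma$.

Since $\dim V_k>r$, the law of $\omega_k\iota_k$ is the unitarily invariant measure on the isometries $\C^r\to V_k$. So the law of $b$ is invariant under right multiplication by $U(r)$, and $\lambda_{y,u}$ does not depend on the choice of $a$. The two formulas for $b$ agree at integer $t$, and $a$ can locally be chosen continuously. Hence $\lambda_{y,u}$ is weakly continuous in $(y,u)$.

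For $t<1$ we replace $\lambda_{y,u}$ by $t\lambda_{y,u}+(1-t)\delta_0$. The family then extends continuously to $y=0$.

\emph{Step 2: a diffuse map.} Let $\varphi$ be a diffuse map located at $\kappa$, and define
\[\psi_z(y,u)=\Big(\int_Y\varphi_z^2\,d\lambda_{y,u}\Big)^{1/2}\,.\]
For $|y|\ge1$ the measure $\lambda_{y,u}$ is supported on the points of norm $|y|+2$. So each $\psi_z$ has compact support, and only finitely many $\psi_z$ are non-zero over a bounded part of $Y$. It follows that $\psi$ is norm continuous and that $p_\psi$ has bounded propagation over each bounded part of $Y$. To see that $\psi$ is diffuse, it suffices to approximate $p_\psi(y,u)$ by operators of a fixed propagation, with an error that tends to zero as $|y|\to\infty$.

Let $m\ge1$. Give $\Omega_m$ the Riemannian metric induced by the unnormalized Hilbert--Schmidt norm. For this metric $SU(N)$ has Ricci curvature $N/2$. By Lichnerowicz's eigenvalue estimate, the first positive eigenvalue of the Laplacian $\Delta$ of $\Omega_m$ is at least $(m+1)^3/2$. The map $\gamma$ is $(2m+6)$-Lipschitz. Put $\eps=1/(2m+6)$ and
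\[T=\frac{\sin(\eps\sqrt\Delta)}{\eps\sqrt\Delta}=\frac1{2\eps}\int_{-\eps}^{\eps}\cos(s\sqrt\Delta)\,ds\,.\]
By finite propagation speed, $T$ has propagation at most $\eps$ on $\Omega_m$. If $\Pi$ is the projection onto the constants, then
\begin{equation}\label{eq:gap}
\|T-\Pi\|\le\sqrt2\,(2m+6)(m+1)^{-3/2}\,.
\end{equation}

Define $V\colon L^2(\Omega_m)\to\ell^2(Z)$ by
\[(V\xi)_z=\psi_z(y,u)^{-1}\int_{\Omega_m}(\varphi_z\circ\gamma)^2\,\xi\,,\]
and by $(V\xi)_z=0$ if $\psi_z(y,u)=0$. By the Cauchy--Schwarz inequality, $V$ is a contraction. Also $V1=\psi(y,u)$, so $p_\psi(y,u)=V\Pi V^*$.

If the $(z,z')$-entry of $VTV^*$ is non-zero, then there are $y',y''\in Y$ with $\varphi_z(y')\ne0$, $\varphi_{z'}(y'')\ne0$ and $|y'-y''|\le2$. This bounds $d(z,z')$ independently of $y$ and $u$. Since the right hand side of \eqref{eq:gap} tends to zero, $\psi$ is diffuse.

\emph{Step 3: the two ends.} The measure $\lambda_{y,0}$ is supported within distance $2$ of $y$. So $\psi(\cdot,0)$ is located at $\kappa$. The measure $\lambda_{y,\pi/2}$ depends only on $|y|$. By homotopy invariance and \eqref{eq:natural}, $\mu_\kappa$ therefore factors through $KK(C_0[0,\infty),A)=0$.
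\end{proof}

\section{Application to vanishing of indices}

\begin{thm}\label{thm:metric}
Let $M$ be a connected manifold of dimension $n\ge3$ with one end, and let $E$ be a complex vector bundle over the complement of a compact set. Then there is a complete Riemannian metric on $M$ with the following properties.
\begin{enumerate}
\item Outside a compact set, $E$ is isomorphic to the image of a smooth projection valued function $P$ with values in $\K$ whose gradient tends to zero at infinity.
\item The assembly map $\mu\colon KK(C_0(M),A)\to K(C^*(M,A))$ vanishes for every $A$. In particular, every Dirac operator defined on all of $M$ has coarse index zero.
\end{enumerate}
\end{thm}
\begin{proof}
After enlarging the compact set $K$, we may assume that $E$ has constant rank $r\ge1$. For suitable $n_0$ it is classified by a smooth map $P_0\colon M\setminus K\to G_0$. Choose a smooth proper function $t_0\colon M\to[0,\infty)$ vanishing near $K$, and put $h_0=t_0P_0\colon M\to Y$. We modify $h_0$ twice and then pull back the metric of the Hilbert--Schmidt operators.

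Both modifications are of the following type. Let $\Sigma\subseteq M$ be a point or a circle with a tubular neighbourhood $\{(s,v)\mid s\in\Sigma,\ |v|\le2\delta\}$. Let $H$ be a smooth homotopy that starts at the restriction of the given map $h$ to $\Sigma$ and is stationary near both ends. Fix a smooth $\beta\colon[1,2]\to[0,1]$ which is $0$ near $1$ and $1$ near $2$. On the tube, replace $h$ by
\begin{equation}\label{eq:modify}
(s,v)\mapsto\begin{cases}h\big(s,\beta(|v|/\delta)v\big)&\text{if }|v|\ge\delta\,,\\ H(s,1-|v|/\delta)&\text{if }|v|\le\delta\,.\end{cases}
\end{equation}
The new map is smooth. It is homotopic to $h$ relative to the complement of the tube, through maps that send the tube into the union of its old image and the image of $H$.

\emph{Step 1: making the image dense.} Let $\{y_k\}$ be a maximal $1$-separated subset of $\{y\in Y\mid|y|\ge1\}$. Choose disjoint closed balls in $M$ such that $t_0>|y_k|$ on the $k$-th ball. They form a locally finite family. Join the $h_0$-image of the $k$-th centre to $y_k$ by a smooth path in $\{y\in Y\mid|y|\ge|y_k|\}$, and apply \eqref{eq:modify}. This gives a smooth proper map $h_1\colon M\to Y$ whose image is $2$-dense.

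Let $g_0$ be any complete metric on $M$, and put $g_1=g_0+|dh_1|^2$. Let $\{p_\alpha\}$ be a maximal $1$-separated subset of $(M,g_1)$. The points $h_1(p_\alpha)$ are $3$-dense in $Y$.

\emph{Step 2: shortcuts.} Call two distinct points $p_\alpha,p_{\alpha'}$ \emph{linked} if
\[|h_1(p_\alpha)-h_1(p_{\alpha'})|\le10\,.\]
Since $h_1$ is proper, every compact set meets only finitely many linked pairs. Since $M$ has one end, we can join the linked pairs by a locally finite family of paths. Discard the finitely many pairs whose paths meet $\{|h_1|\le1\}$.

Traverse each remaining path back and forth. As $n\ge3$, general position turns these loops into a locally finite family of disjoint embedded circles $\Sigma$ in $\{|h_1|>1\}$ that avoid all the $p_\alpha$. The circles are null-homotopic, so their normal bundles are trivial. Each $\Sigma$ contains two points $s_\Sigma,s'_\Sigma$ within $g_1$-distance $1$ of the two points of its pair.

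Put $t_\Sigma=\min_\Sigma|h_1|$. For large $m$, the loop $h_1|_\Sigma$ lies in $[t_\Sigma,\infty)\cdot G_m$, and this space is simply connected. Two of its points at distance $d$ are joined in it by a path of length at most $5d$, independently of $m$. To see this, first move radially, and then use that the geodesic distance in $G_m$ is at most $\pi/2$ times the chordal distance. Thus there is a smooth homotopy $H$ in this space, fixed at $s_\Sigma$ and $s'_\Sigma$, from $h_1|_\Sigma$ to a loop of length at most $120$.

Choose radii $\delta=\delta_\Sigma\le1$ so small that the tubes of radius $2\delta$ are disjoint, are locally finite, and avoid the $p_\alpha$ and the set $\{|h_1|\le1\}$. We also require that on each tube $g_1$ is $2$-bi-Lipschitz to the product of arc length and the Euclidean metric. Apply \eqref{eq:modify} to $h_1$ on all tubes, and call the result $h$. It is proper, because $t_\Sigma\to\infty$.

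\emph{Step 3: the metric.} Put
\[g=\eta^2g_0+|dh|^2\,,\]
where $\eta\colon M\to(0,1]$ is smooth and so small that every $\Sigma$ has $\eta^2g_0$-length at most $1$. The proper function $t=|h|$ is $1$-Lipschitz for $g$, so $g$ is complete.

Where $t>0$, write $h=tP$. Then $|dh|^2=dt^2+t^2|dP|^2$. Hence the gradient of $P$ is $O(1/t)$. All modifications took place in $\{t_0>1\}$ and avoided the vertex of the cone. So $P$ is homotopic to $P_0$ outside a compact set, which proves (1).

\emph{Step 4: distances.} Let $M^\circ$ be the complement of the inner tubes $\{|v|<\delta\}$. Below, $C$ denotes constants that do not depend on the points or circles involved.

On $M^\circ$, formula \eqref{eq:modify} gives $g\le Cg_1$. A path segment crossing an inner tube can be replaced by a path in its boundary whose $g_1$-length is at most $C$ times as large. Here we use that the spheres $S^{n-2}$ are connected. Hence
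\begin{equation}\label{eq:d1}
d_g(x,x')\le C\,d_{g_1}(x,x')\qquad\text{for }x,x'\in M^\circ\,.
\end{equation}
The map $h$ is constant on each sphere $\{s\}\times\{|v|=\rho\}$ with $\rho\le\delta$. So
\begin{equation}\label{eq:d2}
\text{these spheres have $g$-diameter at most }C\,.
\end{equation}
It is also constant on the discs of radius $\delta$ over $s_\Sigma$ and $s'_\Sigma$, and the circle $\Sigma$ has $g$-length at most $121$. A linked pair can therefore be joined by going to one of these discs, along $\Sigma$, and out through the other disc. By \eqref{eq:d1}, linked points have $g$-distance at most $C$. The finitely many discarded pairs only affect the constant. Using \eqref{eq:d1} once more, we conclude that
\begin{equation}\label{eq:d3}
x,x'\in M^\circ,\quad|h_1(x)-h_1(x')|\le8\quad\Longrightarrow\quad d_g(x,x')\le C\,.
\end{equation}

\emph{Step 5: the assembly map.} For $y\in Y$ let $\kappa(y)$ be a point $p_\alpha$ with $|h_1(p_\alpha)-y|\le3$. By \eqref{eq:d3}, the map $\kappa\colon Y\to(M,g)$ satisfies the hypotheses of Proposition \ref{prop:cone}.

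Fix a unit vector $v_0\in\R^{n-1}$. Define $\Phi\colon M\times[0,1]\to M$ by $\Phi_u(x)=x$ on $M^\circ$ and by
\[\Phi_u(s,v)=\big(s,((1-u)|v|+u\delta)\,v_0\big)\]
on the inner tubes. This map is discontinuous only along the boundaries of the inner tubes. By \eqref{eq:d2} it is admissible, and $\Phi_0$ is close to the identity.

The map $\Phi_1$ takes values in $M^\circ$ and moves points by a $g_1$-distance of at most $4$. Thus $|h_1(\Phi_1(x))-h_1(\kappa(h_1(x)))|\le7$. By \eqref{eq:d3}, $\Phi_1$ is close to $\kappa\circ h_1$. Lemma \ref{lem:located}, homotopy invariance, \eqref{eq:natural} and Proposition \ref{prop:cone} now give
\[\mu=\mu_{\Phi_0}=\mu_{\Phi_1}=\mu_{\kappa\circ h_1}=\mu_\kappa\circ(h_1)_*=0\,.\]
The last assertion of (2) follows from Theorem \ref{thm:formula}.
\end{proof}

To detect twisted indices on $\R^n$ we use a form of the partitioned manifold theorem, valid for every complete metric \cite[Lemma 9.3]{W}. It says that the boundary map $\partial$ associated with the quotient by the compact operators sends $\ind_{/\K}(\slashed D_E)$ to the index of the Dirac operator of a large sphere $S^{n-1}$, twisted by $E$.

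\begin{thm}\label{thm:euclid}
For $n\le2$, formula \eqref{eq:module} holds for every complete metric on $\R^n$. For each $n\ge3$ there are a complete metric on $\R^n$ and a $B$-bundle $E$, given outside a compact set by a projection whose gradient tends to zero, such that the spinor Dirac operator satisfies
\[\ind(\slashed D)=0\qquad\text{and}\qquad\ind_{/\K}(\slashed D_E)\ne0\,.\]
For odd $n$ one can take $B=\C$, and for $n=3$ one can take the Hopf line bundle.
\end{thm}
\begin{proof}
Every complete Riemannian plane has asymptotic dimension at most two \cite{JL}, and a complete metric on $\R$ is isometric to the standard one. So the case $n\le2$ follows from Theorem \ref{thm:module}.

Let $n\ge3$ be odd. Take a bundle on $S^{n-1}$ whose reduced class generates $\tilde K^0(S^{n-1})$, and let $E$ be its radial pullback. For $n=3$ this can be the Hopf bundle. With the metric of Theorem \ref{thm:metric} we have $\ind(\slashed D)=0$, whereas $\partial\ind_{/\K}(\slashed D_E)=\pm1$.

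Let $n\ge4$ be even. Take the metric and the map $h=tP$ just constructed on $\R^{n-1}$, starting from a radial function $t_0$ and the radial pullback $P_0$. Give $\R^n=\R^{n-1}\times\R$ the product metric. The index of $\slashed D$ is the exterior product of the indices of the factors \cite[Lemma 4.11]{W}, so it vanishes.

Let $s$ be the last coordinate. Outside a compact set,
\[U=1+\frac{2i}{s-it}\,h=(1-P)+\frac{s+it}{s-it}\,P\]
is a smooth unitary with values in the unitization $\K^+$. Its gradient is $O((s^2+t^2)^{-1/2})$. On a large sphere, $U$ is homotopic to the unitary formed in the same way from $h_0$. There the scalar $(s+it_0)/(s-it_0)$ winds once around the circle between the poles. So $[U]$ is the suspension of $[P_0]$, which generates $K^1(S^{n-1})\cong\Z$.

Put $B=C(S^1)\otimes\K^+$. The clutching construction turns $U$ into a projection $Q$ with values in $M_2(B)$, such that $[Q]-[1]$ is the image of $[U]$ under the suspension isomorphism. The entries of $Q$ are fixed polynomials in $U,U^*$ with coefficients in $C(S^1)$. Hence the gradient of $Q$ tends to zero.

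Let $E$ be the image of $Q$. The Dirac class of $S^{n-1}$ pairs with $[U]$ to $\pm1$ and with $[1]$ to zero. So $\partial\ind_{/\K}(\slashed D_E)$ is the image of a generator of $K_1(C_0(\R)\otimes\K)\cong\Z$ under the split injection into $K_1(B)$. It is therefore non-zero.
\end{proof}

\begin{rem}
In these examples $\slashed D$ and $\slashed D\oplus\slashed D$ have the same coarse index but different twisted indices. So no other definition of the product can make \eqref{eq:module} true, and the pairing of \cite[Definition 8.8]{W} has no extension to all complete manifolds that computes twisted indices. On the other hand, Theorem \ref{thm:module} shows that $\ind^\tm_{/\K}(\slashed D)\neq0$. The tame index is thus strictly finer than the coarse index, already on $\R^3$.
\end{rem}

\end{document}
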